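\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\iprod}[1]{\langle#1\rangle}

\title{A short proof of the regularity estimates for\\
time-fractional advection-diffusion-reaction equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McLean, Mustapha, Ali and Knio used energy methods to bound the time
derivatives of the solution to a time-fractional advection-diffusion-reaction
equation with time-dependent coefficients and nonsmooth initial data. We give
a much shorter proof. A change of unknown produces a weakly singular Volterra
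equation, whose Neumann series converges in a norm that controls all the
required derivatives at once. Integer-order, fractional-order and spatial
estimates then follow from one application of H\"older's inequality. The
argument also shows that the derivatives exist, and it needs one time
derivative fewer of the advection coefficients.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

McLean, Mustapha, Ali and Knio~\cite{Reg} developed a regularity theory for
the equation
\begin{equation}\label{eq: FPDE}
\partial_tu-\nabla\cdot\bigl(\kappa\nabla\partial_t^{1-\alpha}u
 -\vec F\partial_t^{1-\alpha}u-\vec Gu\bigr)+a\partial_t^{1-\alpha}u+bu=g
\quad\text{in $\Omega\times(0,T]$,}
\end{equation}
with $u=0$ on~$\partial\Omega$ and $u(0)=u_0$. Here $0<\alpha<1$, and the
fractional derivatives are those of Riemann and Liouville:
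\[
\partial_t^{m-\alpha}=\partial_t^m\FI^\alpha,\qquad
\FI^\beta v=\omega_\beta*v,\qquad
\omega_\beta(t)=t^{\beta-1}/\Gamma(\beta),
\]
where $*$ is convolution over~$(0,t)$ and $\FI^0$ is the identity. Put
$f=u_0+\FI^1g$, and write $\|\cdot\|$ and $\iprod{\cdot,\cdot}$ for the norm
and inner product of~$L_2(\Omega)$. Their main
result~\cite[Theorems 8 and 9]{Reg} is the estimate
\begin{equation}\label{eq: target}
\|\partial_t^mu(t)\|^2+t^\alpha\|\partial_t^m\nabla u(t)\|^2
 \le Ct^{-1-2m}\sum_{j=0}^{m+1}\int_0^t\|(s^jf)^{(j)}\|^2\,ds,
\end{equation}
together with its analogue for~$\partial_t^{m-\alpha}u$. Bounds of this kind
are the starting point for the error analysis of numerical schemes. Our aim is
to prove them by a short, direct argument.

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, and
$\kappa=\kappa(x)$ is a bounded, measurable, symmetric and uniformly
positive-definite matrix. We fix an integer~$m\ge1$ and suppose that
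\begin{equation}\label{eq: coeff}
\vec F,\vec G\in C^m\bigl([0,T];W^1_\infty(\Omega)^d\bigr),\qquad
a,b\in C^m\bigl([0,T];L_\infty(\Omega)\bigr).
\end{equation}
(In~\cite{Reg}, $\vec F$ and $\vec G$ are of class~$C^{m+1}$.) The
lower-order terms are described by the operators
\[
P_\alpha(t)v=-\nabla\cdot\bigl(\vec F(t)v\bigr)-a(t)v,\qquad
P_1(t)v=-\nabla\cdot\bigl(\vec G(t)v\bigr)-b(t)v,
\]
which by~\eqref{eq: coeff} are $C^m$ functions of~$t\in[0,T]$ with values in
$\Lin\bigl(H^1_0(\Omega),L_2(\Omega)\bigr)$. For $\gamma\in\{\alpha,1\}$ let
\[
(J_\gamma v)(t)=P_\gamma(t)v(t)-\int_0^tP_\gamma'(s)v(s)\,ds,
\]
which is the result of integrating $\int_0^tP_\gamma v'\,ds$ by parts when
$v(0)=0$. Integration of~\eqref{eq: FPDE} in time leads to the following
definition. A \emph{weak solution} is a function
$u\in L_1\bigl((0,T);L_2(\Omega)\bigr)$ such that
$\FI^\alpha u\in L_1\bigl((0,T);H^1_0(\Omega)\bigr)$ and, for almost every~$t$,
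\begin{equation}\label{eq: weak}
\iprod{u,v}+\iprod{\kappa\nabla\FI^\alpha u,\nabla v}
 =\iprod{f+J_\alpha\FI^\alpha u+J_1\FI^1u,\,v}
\quad\text{for all $v\in H^1_0(\Omega)$.}
\end{equation}
The last term makes sense because $\FI^1u=\FI^{1-\alpha}\FI^\alpha u$.
Equation~\eqref{eq: weak} is the weak formulation of~\cite{Reg}, where
$J_\alpha\FI^\alpha u+J_1\FI^1u$ would be written
$-\nabla\cdot\vec B_1u-B_2u$. The solution studied there was constructed
in~\cite{WellPosed}; it satisfies $\|u\|+t^{\alpha/2}\|\nabla u\|\le C$ and so
belongs to our class. We estimate an arbitrary weak solution, and use no
result from either paper.

The only earlier proof of~\eqref{eq: target} that we know is the original one.
It combines several inequalities for quadratic functionals of fractional
integrals, four families of commutator identities, two energy estimates proved
recursively in~$m$, a fractional Gronwall inequality and two technical lemmas
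from an appendix. The fractional derivatives need a further argument, and the
existence of the derivatives is assumed. Le, McLean and Stynes~\cite{LMS} gave
a different energy argument for the case $\vec G=\vec0$, $a=b=0$, but their
derivative bounds require $\alpha>1/2$ and $u_0\in H^2(\Omega)$; see also Peng
and Zhou~\cite{PengZhou} on mild and classical solutions in this case. For a
Caputo equation with time-dependent diffusivity, Jin, Li and Zhou~\cite{JLZ}
bounded higher time derivatives using a frozen-coefficient Duhamel formula,
powers of~$t$ as weights, induction and Gronwall's inequality.

Our tools are classical. Mittag-Leffler solution operators were used by
McLean~\cite{McLean2010} and by Sakamoto and Yamamoto~\cite{SY} for
self-adjoint, time-independent problems, and the product rule for
$t\partial_t$ acting on a convolution, which is the case~$j=1$
of~\eqref{eq: conv formula} below, is used in~\cite{McLean2010}. Treating
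first-order terms as a weakly singular perturbation is standard for
parabolic~\cite{Henry} and Caputo~\cite{GLY} equations. Spaces with a
weight~$t^j$ on the $j$th derivative are familiar from the theory of Volterra
equations~\cite{BPV,PV}. A Neumann series appears in~\cite{WellPosed} too, but
its kernel contains the elliptic operator, so it is applied only to Galerkin
approximations and the constants depend on the subspace.

The simplification comes from two choices. First, we take as unknown
$\phi=u+A\FI^\alpha u$, where $A=-\nabla\cdot(\kappa\nabla)$. The right-hand
side of~\eqref{eq: weak} involves only $\FI^\alpha u$, $\FI^1u$ and their
gradients, and these are convolutions of~$\phi$ with kernels of size
$O(t^{\alpha/2-1})$, which is integrable for every~$\alpha$. Second, we
collect all the weighted derivatives into one function of~$t$ that behaves
like an absolute value under products and convolutions. The usual iteration
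for a Volterra equation then estimates all derivatives simultaneously.

Section~\ref{sec: prelim} contains one lemma on convolutions and one on
Mittag-Leffler kernels. In Section~\ref{sec: regularity} we prove a single
estimate, Theorem~\ref{thm: general}, of which \eqref{eq: target} and its
fractional analogue are special cases (Theorem~\ref{thm: main}).
Section~\ref{sec: smoother}, which is not needed for~\eqref{eq: target},
deduces the bounds of~\cite{Reg} for smoother initial data, two of them in
corrected form. For example, if $g=0$ then
$\|\partial_t^mu\|_\nu\le Ct^{-m+(\mu-\nu)\alpha/2}\|u_0\|_\mu$ for all
$\mu,\nu\in[0,2]$, in the Sobolev norms defined below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notations}\label{sec: prelim}

Constants~$C$ may depend on $\alpha$, $m$, $T$, $\Omega$, the coefficients and
the exponents in the statement at hand, but not on $t$ or the data. They
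remain valid if $T$ is decreased. Let $(e_i)$ be an orthonormal basis
of~$L_2(\Omega)$ consisting of Dirichlet eigenfunctions of~$A$, with
eigenvalues~$\lambda_i>0$. For $\nu\ge0$, the space~$\dot H^\nu$ has the norm
$\|v\|_\nu=\|A^{\nu/2}v\|$. Thus $\dot H^0=L_2(\Omega)$ and
$\dot H^1=H^1_0(\Omega)$, with $\|v\|_1$ equivalent to~$\|\nabla v\|$.

If $v$ is a function on~$(0,T)$ with values in a Banach space~$X$, and has
locally integrable weak derivatives up to order~$n$, we put
\[
D_jv(t)=\frac{t^jv^{(j)}(t)}{j!}
\qquad\text{and}\qquad
|v|_n(t)=\sum_{j=0}^n\|D_jv(t)\|_X.
\]
Note that $|v|_n$ is a function of~$t$. We denote by~$Y^n_p(X)$ the Banach
space of those~$v$ for which $|v|_n\in L_p(0,T)$. When $X=\dot H^\nu$ we write
$|v|_{n,\nu}$, dropping the second index if~$\nu=0$. For an
operator-valued~$k$, Leibniz's rule reads
$D_j(kv)=\sum_{i+l=j}D_ik\,D_lv$. Also, $tD_j(v')=(j+1)D_{j+1}v$. Hence
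\begin{equation}\label{eq: rules}
|kv|_n\le|k|_n|v|_n,\qquad
|v|_{n+1}\le\|v\|_X+t|v'|_n,\qquad
t|v'|_n\le(n+1)|v|_{n+1}.
\end{equation}
Convolutions obey an equally simple rule.

\begin{lemma}\label{lem: conv}
Let $X$ and $Z$ be Banach spaces, let $k\in Y^n_1\bigl(\Lin(X,Z)\bigr)$ be of
class~$C^n$ on~$(0,T]$, and let $v\in Y^n_1(X)$. Then $k*v\in Y^n_1(Z)$ and
\[
|k*v|_n\le2\,|k|_n*|v|_n\quad\text{almost everywhere.}
\]
If, in addition, $|v|_n\in L_p(0,T)$ and $|k|_n\in L_q(0,T)$ with
$1/p+1/q=1$, then $k*v$ is of class~$C^n$ on~$(0,T]$ and the inequality holds
at every point of that interval.
\end{lemma}
\begin{proof}
Write $(k*v)(t)=\int_0^1h_\sigma(t)\,d\sigma$, where
$h_\sigma(t)=t\,k\bigl((1-\sigma)t\bigr)v(\sigma t)$. Each $D_j$ commutes with
dilations of~$t$, and $D_0t=D_1t=t$ while $D_jt=0$ for~$j\ge2$. So, by
Leibniz's rule,
\[
D_jh_\sigma(t)=\sum_{j-1\le i+l\le j}
 t\,(D_ik)\bigl((1-\sigma)t\bigr)\,(D_lv)(\sigma t)
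\quad\text{for $0\le j\le n$.}
\]
The norm of a summand has integral at most $\|D_ik\|_{L_1}\|D_lv\|_{L_1}$ over
$(t,\sigma)\in(0,T)\times(0,1)$. Fubini's theorem therefore lets us take weak
derivatives under the integral sign, giving
\begin{equation}\label{eq: conv formula}
D_j(k*v)=\sum_{j-1\le i+l\le j}D_ik*D_lv.
\end{equation}
On summing over~$j$, each pair~$(i,l)$ occurs at most twice, which proves the
inequality. The final claim follows from~\eqref{eq: conv formula}, because the
convolution of an $L_q$ function with an $L_p$ function is continuous.
\end{proof}

Our kernels are built from the Mittag-Leffler function
$E_{\alpha,\beta}(z)=\sum_{r\ge0}z^r/\Gamma(\beta+r\alpha)$. The one fact we
quote about it is the textbook bound~\cite[Theorem~1.6]{Podlubny}: for
$0<\alpha<1$ and any real~$\beta$,
\begin{equation}\label{eq: ML}
|E_{\alpha,\beta}(-x)|\le\frac{C}{1+x}\quad\text{for $x\ge0$.}
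\end{equation}
For $\beta\in\R$ and $t>0$, define
\[
k_\beta(t,\lambda)=t^{\beta-1}E_{\alpha,\beta}(-\lambda t^\alpha)
 =\sum_{r=0}^\infty(-\lambda)^r\omega_{\beta+r\alpha}(t),
\qquad
K_\beta(t)v=\sum_ik_\beta(t,\lambda_i)\iprod{v,e_i}e_i.
\]
Working term by term in the series, we see that
\begin{equation}\label{eq: k identities}
\partial_tk_\beta=k_{\beta-1},\qquad
k_\beta+\lambda k_{\beta+\alpha}=\omega_\beta,\qquad
\FI^\gamma k_\beta=k_{\beta+\gamma},
\end{equation}
the last for $\beta>0$ and $\gamma\ge0$.

\begin{lemma}\label{lem: kernel}
Let $\beta\in\R$, $\mu\ge0$ and $0\le\theta\le2$. As a function with values in
$\Lin(\dot H^\mu,\dot H^{\mu+\theta})$, the kernel $K_\beta$ is $C^\infty$
for~$t>0$, and $|K_\beta|_n(t)\le Ct^{\beta-1-\theta\alpha/2}$ for each~$n$.
\end{lemma}
\begin{proof}
By \eqref{eq: ML} and \eqref{eq: k identities}, uniformly in~$\lambda>0$,
\[
\lambda^{\theta/2}\,t^j|\partial_t^jk_\beta(t,\lambda)|
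 \le Ct^{\beta-1-\theta\alpha/2}\,
 \frac{(\lambda t^\alpha)^{\theta/2}}{1+\lambda t^\alpha}
 \le Ct^{\beta-1-\theta\alpha/2}.
\]
Parseval's identity turns this into the bound on the operator norms.
Differentiability in the operator norm follows from Taylor's formula, since
the estimate holds for every~$j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity of the weak solution}\label{sec: regularity}

Let $u$ be a weak solution. Until Corollary~\ref{cor: simple}, the special
form of~$f$ plays no role. Our new unknown is the function on the right-hand
side of~\eqref{eq: weak},
\[
\phi=f+J_\alpha\FI^\alpha u+J_1\FI^1u\in L_1\bigl((0,T);L_2(\Omega)\bigr).
\]
We abbreviate $N_p(v,t)=\bigl\||v|_{m+1}\bigr\|_{L_p(0,t)}$. The next lemma
says that $\phi$ determines~$u$ and is as regular as~$f$.

\begin{lemma}\label{lem: phi}
Let $1\le p\le\infty$ and $f\in Y^{m+1}_p(\dot H^0)$. Then
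\begin{equation}\label{eq: Duhamel}
\FI^\beta u=K_\beta*\phi\quad\text{for every $\beta>0$.}
\end{equation}
Moreover, $\phi\in Y^{m+1}_p(\dot H^0)$ and $N_p(\phi,t)\le CN_p(f,t)$ for
$0<t\le T$.
\end{lemma}
\begin{proof}
Taking $v=e_i$ in~\eqref{eq: weak}, we find that $y=\iprod{u,e_i}$ satisfies
$y+\lambda_i\FI^\alpha y=\iprod{\phi,e_i}$. Convolve with
$k_\beta=k_\beta(\cdot,\lambda_i)$ and use~\eqref{eq: k identities} to get
\[
k_\beta*\iprod{\phi,e_i}=(k_\beta+\lambda_ik_{\beta+\alpha})*y=\FI^\beta y.
\]
This proves~\eqref{eq: Duhamel}, and so $\phi$ solves the Volterra equation
\[
\phi=f+\V\phi,\qquad\text{where}\quad
\V\psi=J_\alpha(K_\alpha*\psi)+J_1(K_1*\psi).
\]

Let $n\in\{0,m+1\}$ and $\gamma\in\{\alpha,1\}$. For $v\in Y^n_1(\dot H^1)$,
\begin{equation}\label{eq: J}
|J_\gamma v|_n\le C\bigl(|v|_{n,1}+\FI^1\|v\|_1\bigr).
\end{equation}
For $n=0$ this is clear from the definition of~$J_\gamma$. For $n=m+1$ we use
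$(J_\gamma v)'=P_\gamma v'$ and~\eqref{eq: rules}:
\[
|J_\gamma v|_{m+1}\le\|J_\gamma v\|+|P_\gamma|_m\,t|v'|_{m,1}
 \le\|J_\gamma v\|+C|v|_{m+1,1}.
\]
Next, for $\psi\in Y^n_1(\dot H^0)$, Lemmas \ref{lem: conv}
and~\ref{lem: kernel} (with $\mu=0$ and $\theta=1$) give
\[
|K_\gamma*\psi|_{n,1}\le C\FI^{\gamma-\alpha/2}|\psi|_n.
\]
Since $\gamma-\alpha/2\ge\alpha/2$, and $\omega_\delta\le C\omega_{\alpha/2}$
on~$(0,T]$ whenever $\delta\ge\alpha/2$, we conclude from~\eqref{eq: J} that
\[
|\V\psi|_n\le C_0\FI^{\alpha/2}|\psi|_n
\qquad\text{and hence}\qquad
|\V^r\psi|_n\le C_0^r\FI^{r\alpha/2}|\psi|_n\quad\text{for $r\ge0$.}
\]
By Young's inequality, the operator $C_0^r\FI^{r\alpha/2}$ has norm at most
\[
c_r=\frac{(C_0T^{\alpha/2})^r}{\Gamma(1+r\alpha/2)}
\]
on each space~$L_s(0,t)$ with $1\le s\le\infty$ and $t\le T$, and
$\sum_rc_r<\infty$. Taking $n=0$ shows that $\V^r\phi\to0$ in
$L_1\bigl((0,T);L_2(\Omega)\bigr)$, so that $\phi=\sum_{r\ge0}\V^rf$. Taking
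$n=m+1$ shows that this series converges in~$Y^{m+1}_p(\dot H^0)$, with
$N_p(\phi,t)\le\bigl(\sum_rc_r\bigr)N_p(f,t)$.
\end{proof}

One more convolution gives pointwise bounds for~$u$.

\begin{theorem}\label{thm: general}
Let $1<p\le\infty$, $\beta\ge0$ and $0\le\nu\le2$, with $\nu\alpha/2<1-1/p$.
If $f\in Y^{m+1}_p(\dot H^0)$, then
$\FI^\beta u\in C^m\bigl((0,T];\dot H^\nu\bigr)$ and
\[
|\FI^\beta u|_{m,\nu}(t)\le Ct^{\beta-\nu\alpha/2-1/p}N_p(f,t)
\quad\text{for $0<t\le T$.}
\]
\end{theorem}
\begin{proof}
By~\eqref{eq: Duhamel}, $\FI^\beta u=(K_{\beta+1}*\phi)'$.
Lemma~\ref{lem: kernel} gives $|K_{\beta+1}|_{m+1}\le Ct^{\beta-\nu\alpha/2}$
in~$\Lin(\dot H^0,\dot H^\nu)$, and this power of~$t$ belongs to~$L_q(0,T)$
for $1/q=1-1/p$. By Lemma~\ref{lem: conv}, therefore,
$K_{\beta+1}*\phi\in C^{m+1}\bigl((0,T];\dot H^\nu\bigr)$. The same lemma,
with \eqref{eq: rules} and H\"older's inequality, yields
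\[
t\,|\FI^\beta u|_{m,\nu}(t)
 \le C\int_0^t(t-s)^{\beta-\nu\alpha/2}|\phi|_{m+1}(s)\,ds
 \le Ct^{\beta-\nu\alpha/2+1-1/p}N_p(\phi,t).
\]
Now apply Lemma~\ref{lem: phi}.
\end{proof}

The choice $p=2$ gives Theorems 8 and~9 of~\cite{Reg}.

\begin{theorem}\label{thm: main}
Put $Q(t)=\sum_{j=0}^{m+1}\int_0^t\|(s^jf)^{(j)}\|^2\,ds$ and suppose that
$Q(T)<\infty$. Then $u$ and $\FI^\alpha u$ belong to
$C^m\bigl((0,T];H^1_0(\Omega)\bigr)$ and, for $0<t\le T$,
\begin{align*}
\|\partial_t^mu(t)\|^2+t^\alpha\|\partial_t^m\nabla u(t)\|^2
 &\le Ct^{-1-2m}Q(t),\\
\|\partial_t^{m-\alpha}u(t)\|^2+t^\alpha\|\partial_t^{m-\alpha}\nabla u(t)\|^2
 &\le Ct^{-1-2(m-\alpha)}Q(t).
\end{align*}
\end{theorem}
\begin{proof}
The relations $(t^jf)^{(j)}=j!\sum_{i=0}^j\binom jiD_if$ form an invertible
triangular system with constant coefficients, so $N_2(f,t)^2\le CQ(t)$. Apply
Theorem~\ref{thm: general} with $p=2$, $\beta\in\{0,\alpha\}$ and
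$\nu\in\{0,1\}$, noting that $\nu\alpha/2<1/2$.
\end{proof}

If $Q$ is finite only up to some time~$t<T$, the theorem applies on~$(0,t]$
with the same constant. The choice $p=\infty$ gives Corollary~10 and
Theorem~11 of~\cite{Reg}.

\begin{corollary}\label{cor: simple}
Let $f=u_0+\FI^1g$, where $u_0\in L_2(\Omega)$ and
$g\in C^m\bigl((0,T];L_2(\Omega)\bigr)$ satisfies
\begin{equation}\label{eq: g}
\|g^{(j)}(t)\|\le Mt^{\eta-1-j}\quad\text{for $0\le j\le m$,}
\end{equation}
with $\eta>0$. Then, for $0\le\nu\le2$ and $0<t\le T$,
\[
\|\partial_t^mu(t)\|_\nu+t^{-\alpha}\|\partial_t^{m-\alpha}u(t)\|_\nu
 \le Ct^{-m-\nu\alpha/2}\bigl(\|u_0\|+Mt^\eta\bigr).
\]
\end{corollary}
\begin{proof}
By \eqref{eq: rules} and \eqref{eq: g}, $|\FI^1g|_{m+1}\le CMt^\eta$, and so
$N_\infty(f,t)\le\|u_0\|+CMt^\eta$. Apply Theorem~\ref{thm: general} with
$p=\infty$ and $\beta\in\{0,\alpha\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
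\section{More regular initial data}\label{sec: smoother}

To exploit additional smoothness of~$u_0$, we subtract the solution of the
unperturbed homogeneous problem and apply Theorem~\ref{thm: general} to the
remainder. No further assumption on $\kappa$ or~$\Omega$ is required. If, as
in~\cite[Section~4]{Reg}, $\kappa$ is Lipschitz and $\Omega$ is convex or
$C^{1,1}$, then $\|\cdot\|_2$ is equivalent on~$\dot H^2$ to the norm
of~$H^2(\Omega)$~\cite[Theorems 2.2.2.3 and 3.2.1.2]{Grisvard}.

\begin{theorem}\label{thm: smoother}
Let $\mu,\nu\in[0,2]$ and $\beta\ge0$. Assume \eqref{eq: g} and
$u_0\in\dot H^\mu$, and put $R(t)=\|u_0\|_\mu t^{\mu\alpha/2}+Mt^\eta$. Then,
for $0<t\le T$,
\begin{alignat*}{2}
|\FI^\beta u|_{m,\nu}(t)&\le Ct^{\beta-\nu\alpha/2}R(t)
 &\quad&\text{if $\nu\ge\mu$,}\\
|\FI^\beta(u-u_0)|_{m,\nu}(t)&\le Ct^{\beta-\nu\alpha/2}R(t)
 &&\text{if $\nu\le\mu$.}
\end{alignat*}
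\end{theorem}
\begin{proof}
Let $z(t)=K_1(t)u_0$. By~\eqref{eq: k identities},
$\FI^\beta z=K_{\beta+1}u_0$ and $z+A\FI^\alpha z=u_0$. Thus $u-z$ is a weak
solution of~\eqref{eq: weak} with $f$ replaced by
\[
\tilde f=\FI^1g+J_\alpha\FI^\alpha z+J_1\FI^1z.
\]
Put $\bar\mu=\min(\mu,1)$, so that $1+\bar\mu\ge\mu$. For
$\gamma\in\{\alpha,1\}$, Lemma~\ref{lem: kernel} gives
\[
|\FI^\gamma z|_{m+1,1}\le Ct^{\gamma-(1-\bar\mu)\alpha/2}\|u_0\|_{\bar\mu}
 \le Ct^{\mu\alpha/2}\|u_0\|_\mu.
\]
Hence $N_\infty(\tilde f,t)\le CR(t)$ by~\eqref{eq: J}, and
Theorem~\ref{thm: general} shows that
\[
|\FI^\beta(u-z)|_{m,\nu}\le Ct^{\beta-\nu\alpha/2}R(t).
\]
If $\nu\ge\mu$, apply Lemma~\ref{lem: kernel} with $\theta=\nu-\mu$ to
$\FI^\beta z=K_{\beta+1}u_0$. If $\nu\le\mu$, apply it with
$\theta=2+\nu-\mu$ to $\FI^\beta(z-u_0)=-AK_{\beta+1+\alpha}u_0$. In either
case the resulting bound is $Ct^{\beta+(\mu-\nu)\alpha/2}\|u_0\|_\mu$, and the
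triangle inequality finishes the proof.
\end{proof}

Since $\partial_t^m(u-u_0)=\partial_t^mu$, the case $\beta=0$ gives
\[
\|\partial_t^mu(t)\|_\nu\le Ct^{-m-\nu\alpha/2}R(t)
\quad\text{for all $\mu,\nu\in[0,2]$.}
\]
For $\nu=2$ this is~\cite[Theorem~13]{Reg}, and for $\nu\in\{0,1\}$ it is the
second estimate of~\cite[Theorem~12]{Reg}.

The other two estimates of that theorem need amending. The first includes a
bound for $\|\nabla(u-u_0)\|$ for all $\mu\in[0,2]$, but when $\mu<1$ the
function~$u_0$ need not belong to~$H^1(\Omega)$. The third asserts that
$\|\partial_t^{m-\alpha}u\|\le Ct^{\alpha-m}R(t)$, which fails for~$\mu>0$.
Indeed, if $g$ and the lower-order coefficients vanish and $u_0=e_1$, then
\[
\partial_t^{1-\alpha}u=k_\alpha(t,\lambda_1)e_1\sim\omega_\alpha(t)e_1
\quad\text{as $t\to0$.}
\]
Theorem~\ref{thm: smoother} supplies valid forms of both estimates:
\begin{align*}
\|u-u_0\|+t^{m-\alpha}\|\partial_t^{m-\alpha}(u-u_0)\|&\le CR(t),\\
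\|\nabla w\|+t^{m-\alpha}\|\partial_t^{m-\alpha}\nabla w\|
 &\le Ct^{-\alpha/2}R(t),
\end{align*}
where $w=u-u_0$ if $\mu\ge1$, and $w=u$ if $\mu<1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
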